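\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\tU}{\tilde U}
\newcommand{\tb}{\tilde b}
\newcommand{\tv}{\tilde v}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_{\epsilon}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Long wavelength limit for Hall-MHD]{Long wavelength limit for the Hall-MHD equations:\\ justification of the derivative NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study long Alfv\'en waves in the one-dimensional compressible Hall-MHD equations without viscosity or resistivity. On the line we prove that they are governed by the derivative nonlinear Schr\"odinger (DNLS) equation on time intervals of order $\ep^{-2}|\log\ep|$. This holds for Sobolev profiles of any size and for every positive plasma parameter $\beta\neq1$, and it justifies the formal derivation made in the 1970s. On the circle we prove that the approximation fails for a dense set of $\beta\in(0,1)$.
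\end{abstract}

\maketitle

\section{Introduction}

We consider a compressible plasma in a uniform magnetic field directed along the $x$-axis, and motions that depend on $x$ alone. If the Hall term is kept in Ohm's law and dissipation is neglected, such motions obey the Hall-MHD equations
\begin{equation}\label{hall}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\rho(\p_tu+u\p_xu)+\p_x\big(p(\rho)+\frac12|b|^2\big)=0,\\
\rho(\p_tv+u\p_xv)-\p_xb=0,\\
\p_tb+\p_x(ub-v)+i\p_x\big(\rho^{-1}\p_xb\big)=0.
\end{cases}
\end{equation}
Here $\rho>0$ is the density, $u$ is the velocity along the field, and $v,b\in\mathbb C$ are the transverse velocity and the transverse magnetic field. The units are the Alfv\'en speed and the ion inertial length. The pressure $p$ is smooth on $(0,\infty)$ with $p'>0$, and $\beta=p'(1)$ is the squared ratio of the sound speed to the Alfv\'en speed. The last term in \eqref{hall} is the Hall term. It is the only source of dispersion, and its sign can be reversed by conjugating $v$ and $b$.

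The system has the equilibrium $U_*=(1,0,0,0)$. To follow an Alfv\'en wave of length $\ep^{-1}$ and amplitude $\ep^{1/2}$, one makes the Gardner--Morikawa transform
\begin{equation}\label{GM}
x\to\ep(x-t),\qquad t\to\ep^2t .
\end{equation}
If $\beta\ne1$, then formally $\ep^{-1/2}b$ tends to a solution of the DNLS equation
\begin{equation}\label{dnls}
\p_t\psi+\frac i2\p_x^2\psi+\frac1{4(1-\beta)}\p_x(|\psi|^2\psi)=0.
\end{equation}
This is how the DNLS equation first arose, in the work of Rogister \cite{Ro}, Mio, Ogino, Minami and Takeda \cite{Mio} and Mj\o lhus \cite{Mj}.

The limit equation is now well understood. It is integrable \cite{KN}, it is globally well-posed for large data \cite{BP,HKNV}, and its solutions have bounded Sobolev norms \cite{BLP}. Its derivation, however, has remained formal. Champeaux, Laveder, Passot and Sulem \cite{CLPS} compared \eqref{hall} and \eqref{dnls} numerically and found agreement provided that no decay instability is present. Jenkins, Liu, Perry and Sulem point out in \cite[Section 1.1]{JLPS} that a rigorous analysis of this limit is missing, and we know of no later result on it. He\ss\ and Schneider \cite{HS1,HS2} justified a DNLS equation in a different situation, namely as the envelope equation of an oscillating wave packet, for analytic data or for a cubic Klein--Gordon model.

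Long wave limits of KdV type, in contrast, have been established for water waves \cite{SW} and for several plasma models \cite{GP,LLS,HK,LP}. Our starting point is the method of Guo and Pu \cite{GP}, in the form used by Liu and Pu \cite{LP} for the quantum Euler--Poisson equation. One truncates the formal expansion beyond the leading order. One then bounds the remainder in a norm whose highest derivatives carry the powers of $\ep$ dictated by the dispersive term. For \eqref{hall} the appropriate norm is
\begin{equation}\label{norm}
\tn{W}^2=\|W\|_{H^s}^2+\ep^2\|\p_x^{s+1}W\|_{L^2}^2,\qquad s\ge2 .
\end{equation}

We prove that \eqref{dnls} is valid on the line (Theorem \ref{main} and Corollary \ref{cor}). For any profile $\psi(0)\in H^{s+4}(\R)$ and well-prepared data,
\[
\|\ep^{-1/2}b(t)-\psi(t)\|_{H^s}\le Ce^{C_0t}\ep,\qquad 0\le t\le\frac{|\log\ep|}{4C_0}.
\]
In the variables of \eqref{hall} this is a time interval of order $\ep^{-2}|\log\ep|$. No smallness, analyticity or weighted decay is assumed.

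The difficulty that is absent from KdV limits is the amplitude $\ep^{1/2}$. The wave couples sound waves and Alfv\'en waves in the remainder, and a direct energy estimate only gives the growth $\exp(Ct/\ep^{1/2})$. This growth can really occur: it is the parametric decay instability \cite{GO,De,Go}. We use it to show that the DNLS approximation is false on the circle (Theorem \ref{fail}). That proof follows the scheme of Grenier \cite{Gr}; for a comparable failure of the NLS approximation, see \cite{SSZ}.

On the line, sound waves leave the region occupied by the Alfv\'en wave before they are amplified much. This mechanism is familiar in physics (see for example \cite{Ko}), but an estimate has to be uniform in frequency. At wave numbers of order $\ep^{-1}$ the Hall term makes an Alfv\'en branch cross the acoustic branch, so the two cannot be decoupled. We use instead a single multiplier: the flux of the remainder in the moving frame, times a bounded monotone weight built from $\psi$. The weight is in the spirit of Kato's smoothing estimate \cite{Ka} and Alinhac's ghost weight \cite{Al}. The resulting functional is bounded by the square of \eqref{norm}, and it controls the sound waves and $\ep\p_xb$ along the Alfv\'en wave. Every dangerous term in the energy estimate turns out to contain one of these quantities.

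We do not treat the resonant value $\beta=1$, the cold plasma $p=0$, or the collision of two Alfv\'en waves of amplitude $\ep^{1/2}$.

Section 2 contains the expansion and the statements. The uniform estimates occupy Section 3. Theorems \ref{main} and \ref{fail} are proved in Sections 4 and 5.

\section{Formal expansion and main results}

We write $\delta=\ep^{1/2}$, $a=1/\rho$ and $U=(\rho,u,v,b)$. The components of a vector $X\in\R^2\times\mathbb C^2$ are denoted by $X_\rho,X_u,X_v,X_b$, and $\e=(0,0,0,1)$. The complex conjugate of $z$ is $z^*$. The bracket $\ip{\cdot,\cdot}$ is the real Euclidean product, so that $\ip{z,w}=\operatorname{Re}(zw^*)$ on $\mathbb C$. The $L^2$ norm is $\|\cdot\|$, and $s\geq2$ is a fixed integer.

\subsection{Formal DNLS expansion}
After \eqref{GM}, the system \eqref{hall} reads
\begin{equation}\label{sys}
\ep\p_tU+A(U)\p_xU+i\ep\p_x(a\p_xb)\e=0,
\end{equation}
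where
\[
A(U)X=(u-1)X+\big(\rho X_u,\ ap'(\rho)X_\rho+a\ip{b,X_b},\ -aX_b,\ bX_u-X_v\big).
\]
The matrix $S=\operatorname{diag}(ap'(\rho),\rho,\rho,1)$ is positive, and $SA(U)$ is symmetric. We look for an approximate solution of the form
\begin{equation}\label{ans}
\tU=\big(1+\ep n+\ep^2\rho_2,\ \ \ep n+\ep^2u_2,\ \ \delta(-\psi+\ep v_1),\ \ \delta\psi\big).
\end{equation}

At the order $\delta$, the equations for $v$ and $b$ are satisfied.

At the order $\ep$, the equation for $\rho$ is satisfied, and the equation for $u$ gives
\[
n=\frac{|\psi|^2}{2(1-\beta)}.
\]

At the order $\delta\ep$, the equations for $v$ and $b$ give
\[
\p_t\psi+\p_xv_1=0,\qquad \p_t\psi+\p_x(n\psi)-\p_xv_1+i\p_x^2\psi=0 .
\]
Both hold if $\psi$ solves \eqref{dnls} and $v_1=\frac12(n\psi+i\p_x\psi)$.

At the order $\ep^2$, the equations for $\rho$ and $u$ give
\[
\p_tn+\p_x(u_2-\rho_2+n^2)=0,\qquad \p_tn+\p_x\big(\beta\rho_2-u_2+\tfrac12p''(1)n^2\big)=0 .
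\]
By \eqref{dnls} we have $\p_tn+\p_xg=0$ with $g=\frac{\ip{\psi,i\p_x\psi}}{2(1-\beta)}+\frac34n^2$. Since $\beta\ne1$, we may therefore define $\rho_2$ and $u_2$ by
\[
u_2-\rho_2=g-n^2,\qquad \beta\rho_2-u_2=g-\tfrac12p''(1)n^2 .
\]
Thus all correctors are polynomials in $\psi$, $\p_x\psi$ and their conjugates.

Conjugation, scaling and possibly a reflection turn \eqref{dnls} into $i\p_t\phi+\p_x^2\phi=-i\p_x(|\phi|^2\phi)$. So the following result applies.

\begin{theorem}[\cite{BP}, {\cite[Theorem 1.1]{BLP}}]\label{gwp}
Let $m\ge2$ and $\psi_0\in H^m(\R)$. Then \eqref{dnls} has a unique solution $\psi\in C(\R;H^m)$ with $\psi(0)=\psi_0$, and $\sup_t\|\psi(t)\|_{H^m}\le C(m,\beta,\|\psi_0\|_{H^m})$.
\end{theorem}

The residual of $\tU$ is
\begin{equation}\label{res}
R=\ep\p_t\tU+A(\tU)\p_x\tU+i\ep\p_x(\tilde a\p_x\tb)\e,\qquad \tilde a=1/\tilde\rho .
\end{equation}
The terms left over in the expansion are of order $\ep^3$ in the first two equations and of order $\delta\ep^2$ in the last two. They involve at most three $x$-derivatives of $\psi$. Hence, if $\psi_0\in H^{s+4}$ and $\ep$ is small,
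\begin{equation}\label{resb}
\sup_t\|R(t)\|_{H^{s+1}}\le C\ep^{5/2}.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{main}
Let $\beta\neq1$ and $\psi_0\in H^{s+4}(\R)$, and let $\tU$ be given by \eqref{ans}. There is a constant $C_0\geq1$, depending only on $p$, $s$ and $\|\psi_0\|_{H^{s+4}}$, such that for every $M\ge1$ there is $\ep_0>0$ with the following property. Suppose that $0<\ep<\ep_0$, $W_0\in H^{s+1}(\R)$ and $T>0$ satisfy
\begin{equation}\label{hyp}
C_0e^{C_0MT}\big(\tn{W_0}+\ep^{3/2}\big)\le M\ep .
\end{equation}
Then \eqref{sys} has a unique solution with $U(0)=\tU(0)+W_0$, $\inf\rho>0$ and
\[
U-U_*\in L^\infty(0,T;H^{s+1})\cap C([0,T];H^s).
\]
For $0\le t\le T$ it satisfies
\begin{equation}\label{est}
\tn{U(t)-\tU(t)}\le C_0e^{C_0Mt}\big(\tn{W_0}+\ep^{3/2}\big).
\end{equation}
\end{theorem}

The correctors need not be present in the data. Put
\[
U_0^\ep=\big(1+\ep n(0),\ \ep n(0),\ -\delta\psi_0,\ \delta\psi_0\big).
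\]

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, fix $D>0$ and let $\ep$ be small.

\textup{(i)} If $\tn{U(0)-U_0^\ep}\le D\ep^{3/2}$, then the solution exists for $0\le t\le|\log\ep|/(4C_0)$, and on this interval
\begin{align*}
\|\ep^{-1/2}(v,b)-(-\psi,\psi)\|_{H^s}&\le Ce^{C_0t}\ep,\\
\|\ep^{-1}(\rho-1,u)-(n,n)\|_{H^s}&\le Ce^{C_0t}\ep^{1/2}.
\end{align*}

\textup{(ii)} If $\tn{U(0)-U_0^\ep}\le D\ep$, then the solution exists on an interval $[0,T_0]$ independent of $\ep$, and there $\|\ep^{-1/2}(v,b)-(-\psi,\psi)\|_{H^s}\le C\ep^{1/2}$.
\end{corollary}

Part (ii) covers the purely transverse datum $(1,0,-\delta\psi_0,\delta\psi_0)$. Some restriction on the time is needed in (ii). Indeed, for $v=b=0$ the system is isentropic gas dynamics, and for a polytropic law a simple wave of amplitude $D\ep$ breaks at a time $t$ of order $1/D$.

The analogue of Corollary \ref{cor} on $\T=\R/2\pi\mathbb Z$ is false.

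\begin{theorem}\label{fail}
Let $c=\sqrt\beta\in(0,1)$ be rational, and choose a positive integer $k$ such that $m_0=2k/(1+c)$ is an integer. Consider the solution
\[
\psi=e^{i(kx-\Omega t)},\qquad \Omega=\tfrac12(nk-k^2),\qquad n=\tfrac1{2(1-\beta)},
\]
of \eqref{dnls}. There are $\theta,C>0$ such that, for all small $\ep$, the system \eqref{sys} has a smooth solution on $[0,t_\ep]\times\T$, with $t_\ep\le C\ep^{1/2}|\log\ep|$, that satisfies
\[
\tn{U(0)-U_0^\ep}\le C\ep^{3/2}\qquad\text{and}\qquad \|\ep^{-1/2}b(t_\ep)-\psi(t_\ep)\|_{L^2(\T)}\ge\theta .
\]
\end{theorem}

We shall use the following standard calculus inequalities on $\R$ and $\T$.

\begin{lemma}\label{calc}
For $0\le j\le s$,
\begin{align}
\|[\p_x^j,f]g\|&\le C\|\p_xf\|_{H^{s-1}}\|g\|_{H^{s-1}},\label{c1}\\
\|[\p_x^s,f]\p_x^2g-s\,\p_xf\,\p_x^{s+1}g\|&\le C\|\p_x^2f\|_{H^{s-1}}\|g\|_{H^s}.\label{c2}
\end{align}
Uniformly in $\ep\le1$, we have $\tn{fg}\le C\tn f\tn g$. If $F$ is smooth, then $\tn{F(U)-F(\tU)}\le C\tn{U-\tU}$, provided that $\tn{U-U_*}$ and $\tn{\tU-U_*}$ are bounded and the densities lie in $[\frac12,\frac32]$.
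\end{lemma}

\begin{proof}
The first two bounds follow from the Leibniz rule and $H^1\subset L^\infty$. The others follow from Moser's product and composition estimates in $H^s$ and $H^{s+1}$.
\end{proof}

\section{Uniform energy estimates}

From now on we use the fast time $\tau=t/\ep$, so that $\p_\tau=\ep\p_t$. In Subsections \ref{s1}--\ref{s3} the variable $x$ ranges over $\R$ or $\T$. Since Theorem \ref{fail} requires a different approximate solution, we let $\tU$ there be any function with $\tU-U_*\in C(H^{s+3})\cap C^1(H^{s+1})$ and
\begin{equation}\label{Ub}
\|(\tilde\rho-1,\tilde u)\|_{H^{s+3}}\le K\alpha,\qquad \|(\tv,\tb)\|_{H^{s+3}}\le K\delta,\qquad \alpha\in\{\ep,\delta\}.
\end{equation}
The function \eqref{ans} satisfies this with $\alpha=\ep$. We define $R$ by \eqref{res}.

Let $U$ be a smooth solution of \eqref{sys}, by which we mean $U-U_*\in C^1(H^m)$ for all $m$. Set
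\[
W=U-\tU,\qquad N=\tn W,\qquad r=\|R\|_{H^{s+1}},
\]
and make the a priori assumption
\begin{equation}\label{apr}
N\le\delta .
\end{equation}
For small $\ep$ both densities then lie in $[\frac12,\frac32]$. We write $A=A(U)$. The constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $p$, $s$ and $K$. The symbol $\cO$ stands for any function with
\[
\|\cO\|\lesssim(\alpha+N)N+r .
\]
The terms that are not of this size will be measured by
\begin{equation}\label{I}
I=\sum_{j=0}^s\Big(\|\gamma\p_x^jW_\rho\|+\|\gamma\p_x^jW_u\|+\ep\|\gamma\p_x^{j+1}W_b\|\Big),
\end{equation}
where
\[
\gamma^2=\sum_{l=1}^{s+1}\big(|\p_x^l\tv|^2+|\p_x^l\tb|^2\big).
\]
Note that $\gamma\lesssim\delta$, so that $I\lesssim\delta N$. Propositions \ref{P1} and \ref{P2} bound the growth of the energy in terms of $I$. Proposition \ref{P3} gives a much better bound for $I$ on the line, on average in time.

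\subsection{Basic estimates}\label{s1}
The remainder satisfies
\begin{equation}\label{W}
\p_\tau W+A\p_xW+i\ep\p_x(a\p_xW_b)\e=-(A-A(\tU))\p_x\tU-i\ep\p_x\big((a-\tilde a)\p_x\tb\big)\e-R .
\end{equation}
The right side contains $\p_xW_\rho$, so at the highest order we need another unknown. Put $U^\sharp=a\p_xU$. By the continuity equation, $a\p_x$ commutes with $\p_\tau+(u-1)\p_x$. Moreover
\[
\rho\big(A-(u-1)\big)X=\big(\rho^2X_u,\ p'X_\rho+\ip{b,X_b},\ -X_b,\ \rho bX_u-\rho X_v\big).
\]
Applying $a\p_x$ to \eqref{sys}, we therefore get
\begin{equation}\label{sharp}
\p_\tau U^\sharp+A\p_xU^\sharp+i\ep a\p_x^2b^\sharp\e+Q(U;U^\sharp)=0,
\end{equation}
where
\[
Q(U;X)=\big(2\rho X_\rho X_u,\ \ p''(\rho)X_\rho^2+|X_b|^2,\ \ 0,\ \ (bX_\rho+\rho X_b)X_u-X_\rho X_v\big).
\]
The same computation shows that $\tU^\sharp=\tilde a\p_x\tU$ solves the corresponding equation with right side $R^\sharp=\tilde a\p_xR-\tilde aR_\rho\tU^\sharp$. Hence $W^\sharp=U^\sharp-\tU^\sharp$ satisfies
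\begin{equation}\label{Ws}
\begin{split}
\p_\tau W^\sharp+A\p_xW^\sharp+i\ep a\p_x^2W^\sharp_b\e={}&-(A-A(\tU))\p_x\tU^\sharp-i\ep(a-\tilde a)\p_x^2\tb^\sharp\e\\
&-Q(U;U^\sharp)+Q(\tU;\tU^\sharp)-R^\sharp .
\end{split}
\end{equation}

These identities also give the local theory. In the next lemma $\ep$ is fixed and nothing is assumed to be small.

\begin{lemma}\label{loc}
\textup{(i)} If $U(0)-U_*\in H^m$ for all $m$ and $\inf\rho(0)>0$, then \eqref{sys} has a smooth local solution. It can be continued as long as $\|U-U_*\|_{H^3}$ and $\|a\|_{L^\infty}$ stay bounded.

\textup{(ii)} If two solutions obey such bounds on $[0,T]$, then their difference $W$ satisfies $\sup_{[0,T]}\|W\|_{H^1}\le C\|W(0)\|_{H^1}$, where $C$ depends only on the bounds, $p$, $T$ and $\ep$.
\end{lemma}

\begin{proof}
(i) Replace $i\ep$ in \eqref{sys} by $\kappa=i\ep-\nu$, with $0<\nu\le1$. The equations for $(\rho,u,v)$ form a symmetrizable hyperbolic system with a source that is linear in $\p_xb$. The equation for $b$ is uniformly parabolic, with a source that contains only first derivatives. The classical iteration for such composite systems \cite{VH} applies, since the skew part of $\kappa$ drops out of the leading term in its energy identities. It gives a smooth solution with the stated continuation property.

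We need bounds that are independent of $\nu$. Equation \eqref{sharp} holds with $\kappa$ in place of $i\ep$. So for $m\ge2$ the function $X=\p_x^mU^\sharp$ solves
\[
\p_\tau X+A\p_xX+\kappa a^{1-m}\p_x(a^m\p_xX_b)\e=F_m,
\]
where
\[
F_m=-\p_x^mQ(U;U^\sharp)-[\p_x^m,A]\p_xU^\sharp-\kappa\sum_{l=2}^m\binom ml\p_x^la\,\p_x^{m+2-l}b^\sharp\e .
\]
By the Leibniz rule and Moser's estimates, $\|F_m\|\le C_m\|U-U_*\|_{H^{m+1}}$. Here $C_m$ depends on $\|a\|_{L^\infty}$ and $\|U-U_*\|_{H^{\max(m,3)}}$. Take the $L^2$ product with $a^{m-1}SX$. The second order term contributes $\nu\int a^m|\p_xX_b|^2\ge0$, so
\begin{equation}\label{locE}
\frac d{d\tau}\int a^{m-1}\ip{SX,X}\le C_m\|U-U_*\|_{H^{m+1}}^2 .
\end{equation}

The equation gives $\|\p_\tau U\|_{H^1}\le C_2$. Since $\p_xU=\rho U^\sharp$, the norms $\|U-U_*\|_{H^1}$ and $\|\p_x^2U^\sharp\|$ together control $\|U-U_*\|_{H^3}$. Thus \eqref{locE} with $m=2$ bounds $\|U-U_*\|_{H^3}$ and $\|a\|_{L^\infty}$ on a time interval that depends only on their initial values. For $m\ge3$ we have $\|U-U_*\|_{H^{m+1}}\le C_m(1+\|X\|)$. By induction on $m$, \eqref{locE} then bounds all Sobolev norms on the same interval. Letting $\nu\to0$ and using the Arzel\`a--Ascoli theorem, we obtain (i).

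(ii) Let $\tU$ be the second solution, so that $R=0$. The right sides of \eqref{W} and \eqref{Ws} are bounded in $L^2$ by $C\|W\|_{H^1}$. Take the $L^2$ products of these equations with $SW$ and $\rho SW^\sharp$, respectively. The Hall terms vanish. Since $\|W\|+\|W^\sharp\|$ is equivalent to $\|W\|_{H^1}$, Gronwall's inequality gives (ii).
\end{proof}

We return to the assumptions \eqref{Ub} and \eqref{apr}. Let $A_*$ and $S_*$ be the values of $A$ and $S$ at $U_*$, and put
\[
B[f]X=(0,\ \ip{f,X_b},\ 0,\ fX_u).
\]
The matrix $A(U)-A_*-B[b]$ vanishes when $(\rho,u)=(1,0)$. So Lemma \ref{calc} and the continuity equation give
\begin{equation}\label{dec}
\begin{gathered}
A=A_*+B[\tb]+A_1,\\
\tn{A_1}+\tn{a-1}+\tn{S-S_*}+\|\p_\tau\rho\|_{L^\infty}\lesssim\alpha+N .
\end{gathered}
\end{equation}
In particular, for each fixed $m$ and every vector $X$, we have the pointwise bound
\begin{equation}\label{quad}
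|\ip{S(\p_xA)X,X}|+|\ip{\p_x(a^mSA)X,X}|\lesssim\gamma|X_u||X_b|+(\alpha+N)|X|^2 .
\end{equation}

\begin{lemma}\label{LV}
Let $0\le j\le s$, $V=\p_x^jW$ and $Z=AV+i\ep a\p_xV_b\e$. Then $\|Z\|\lesssim N$ and
\begin{equation}\label{V}
\p_\tau V+\p_xZ=G,\qquad G=i\ep\,\p_x\tb\,\p_xV_\rho\,\e+G'+\cO,
\end{equation}
where $G'_\rho=0$ and
\begin{equation}\label{Gp}
|G'_u|\lesssim\gamma\sum_{l\le s}|\p_x^lW_b|,\qquad |G'_v|+|G'_b|\lesssim\gamma\sum_{l\le s}\big(|\p_x^lW_\rho|+|\p_x^lW_u|\big).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $Z$ follows from the definition of $N$. Applying $\p_x^j$ to \eqref{W} gives the first equation in \eqref{V}, with
\begin{align*}
G={}&(\p_xA)V-[\p_x^j,A]\p_xW-i\ep\p_x[\p_x^j,a]\p_xW_b\e\\
&-\p_x^j\big((A-A(\tU))\p_x\tU\big)-i\ep\p_x^{j+1}\big((a-\tilde a)\p_x\tb\big)\e-\p_x^jR .
\end{align*}
By \eqref{dec} and \eqref{c1}, the first two terms equal $B[\p_x\tb]V-[\p_x^j,B[\tb]]\p_xW+\cO$. By \eqref{c1}, the norm of the third is at most a constant times
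\[
\ep\|\p_x^2a\|_{H^{s-1}}\|W\|_{H^s}+\|\p_xa\|_{H^{s-1}}\,\ep\|W\|_{H^{s+1}}\lesssim(\alpha+N)N .
\]

For the fourth term, we have $A-A(\tU)=dA(U_*)[W]+O(\delta N)$ and $\p_x\tU=(0,0,\p_x\tv,\p_x\tb)+O(\alpha)$ in $H^s$. Since $\delta^2\le\alpha$, this term equals $-\p_x^j(\Lambda W)+\cO$, where
\[
\Lambda W=\big(0,\ \ip{W_b,\p_x\tb},\ W_u\p_x\tv+W_\rho\p_x\tb,\ W_u\p_x\tb\big).
\]
In the fifth term, the contributions in which a derivative falls on $\p_x\tb$ are $O(\ep\delta N)$ in $L^2$. Also $a-\tilde a=-W_\rho+(1-a\tilde a)W_\rho$, and $\tn{(1-a\tilde a)W_\rho}\lesssim(\alpha+N)N$. So the fifth term equals $i\ep\p_x\tb\,\p_xV_\rho\e+\cO$. The last term is $\cO$.

This proves \eqref{V} with
\[
G'=B[\p_x\tb]V-[\p_x^j,B[\tb]]\p_xW-\p_x^j(\Lambda W).
\]
The bounds \eqref{Gp} follow from the form of $B$ and $\Lambda$.
\end{proof}

\subsection{Estimates up to order $s$}\label{s2}

\begin{proposition}\label{P1}
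For $0\le j\le s$ and $V=\p_x^jW$,
\[
\frac d{d\tau}\int\ip{SV,V}\lesssim(\alpha+N)N^2+rN+IN .
\]
\end{proposition}

\begin{proof}
Take the $L^2$ product of \eqref{V} with $SV$. The Hall term vanishes, because $S\e=\e$ and $\ip{i\p_xV_b,\p_xV_b}=0$. Since $SA$ is symmetric,
\[
\frac12\frac d{d\tau}\int\ip{SV,V}=\int\Big\langle\Big(\frac12\p_\tau S+\frac12\p_x(SA)-S\p_xA\Big)V,V\Big\rangle+\int\ip{SG,V}.
\]
By \eqref{dec} and \eqref{quad}, the first integral on the right is $O((\alpha+N)N^2+IN)$.

By \eqref{Gp}, every term of $\ip{SG',V}$ contains $\gamma$ times a derivative of $W_\rho$ or $W_u$ of order at most $s$. Hence $|\int\ip{SG',V}|\lesssim IN$. The term $\cO$ in $G$ contributes $O((\alpha+N)N^2+rN)$. Finally,
\[
\ep\int\ip{i\p_x\tb\,\p_xV_\rho,V_b}=-\int V_\rho\Big(\ip{i\p_x\tb,\ep\p_xV_b}+\ep\ip{i\p_x^2\tb,V_b}\Big)=O(IN).\qedhere
\]
\end{proof}

\subsection{Estimate of order $s+1$}\label{s3}
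Put $Y=\ep\p_x^sW^\sharp$. From $W^\sharp=a\p_xW+(a-\tilde a)\p_x\tU$ and \eqref{c1} we get
\begin{equation}\label{Y}
\|Y-\ep a\p_x^{s+1}W\|\lesssim\ep\|W\|_{H^s},\qquad \|W^\sharp\|_{H^{s-1}}+\ep\|W^\sharp\|_{H^s}\lesssim N .
\end{equation}

\begin{proposition}\label{P2}
We have
\[
\frac d{d\tau}\int a^{s-1}\ip{SY,Y}\lesssim(\alpha+N)N^2+rN+IN .
\]
\end{proposition}

\begin{proof}
We apply $\ep\p_x^s$ to \eqref{Ws}.

\emph{The right side.} The first two terms, $R^\sharp$, and $Q(U;\tU^\sharp)-Q(\tU;\tU^\sharp)$ are $O(N+r)$ in $H^s$. So they contribute $\cO$. Since $Q$ is quadratic in its second argument,
\[
Q(U;U^\sharp)-Q(U;\tU^\sharp)=Q(U;W^\sharp)+(\Theta+\Theta_1)W^\sharp,
\]
where
\[
\Theta X=\big(0,\ 2\ip{\p_x\tb,X_b},\ 0,\ X_u\p_x\tb-X_\rho\p_x\tv\big),\qquad\|\Theta_1\|_{H^s}\lesssim\alpha+N .
\]
By \eqref{Y} and $s\ge2$,
\[
\ep\|Q(U;W^\sharp)\|_{H^s}\lesssim\|W^\sharp\|_{L^\infty}\,\ep\|W^\sharp\|_{H^s}\lesssim N^2 .
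\]
Likewise $\ep\p_x^s(\Theta_1W^\sharp)=\cO$ and $\ep\p_x^s(\Theta W^\sharp)=\Theta Y+\cO$.

\emph{The left side.} By \eqref{dec}, \eqref{c1} and \eqref{Y},
\[
\ep[\p_x^s,A]\p_xW^\sharp=sB[\p_x\tb]Y+\cO .
\]
By \eqref{c2},
\[
\ep^2\p_x^s(a\p_x^2W_b^\sharp)=\ep\big(a\p_x^2Y_b+s\,\p_xa\,\p_xY_b\big)+\cO,
\]
because the error is bounded by $\ep\|\p_x^2a\|_{H^{s-1}}\cdot\ep\|W^\sharp\|_{H^s}\lesssim(\alpha+N)N$.

Altogether,
\[
\p_\tau Y+A\p_xY+i\ep a^{1-s}\p_x(a^s\p_xY_b)\e=-\big(sB[\p_x\tb]+\Theta\big)Y+\cO .
\]
Take the $L^2$ product with $a^{s-1}SY$. This weight makes the Hall term vanish. Since $S$ is diagonal, the form of $B$ and $\Theta$ gives
\[
|\ip{S(sB[\p_x\tb]+\Theta)Y,Y}|\lesssim\gamma|Y_b||Y| .
\]
Together with \eqref{dec} and \eqref{quad}, this yields
\[
\frac d{d\tau}\int a^{s-1}\ip{SY,Y}\lesssim(\alpha+N)N^2+rN+\|\gamma Y_b\|N .
\]
By \eqref{Y}, $\|\gamma Y_b\|\lesssim I+\ep N$, and the proposition follows.
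\end{proof}

Define the energy
\[
E=\sum_{j=0}^s\int\ip{S\p_x^jW,\p_x^jW}+\int a^{s-1}\ip{SY,Y}.
\]
By \eqref{Y} and Propositions \ref{P1} and \ref{P2},
\begin{equation}\label{E}
E\simeq N^2,\qquad \frac{dE}{d\tau}\lesssim(\alpha+N)N^2+rN+IN .
\end{equation}

\subsection{Estimate of $I$}\label{s4}
In this subsection $x\in\R$, $\beta\ne1$, $\tU$ is given by \eqref{ans}, and $\alpha=\ep$. Constants may also depend on $\sup_t\|\psi\|_{H^{s+4}}$.

\begin{proposition}\label{P3}
There are a functional $\mathcal M$ and a constant $c_0>0$, the latter independent of $\ep$, such that $|\mathcal M|\lesssim N^2$ and
\[
\frac{d\mathcal M}{d\tau}+\frac{c_0}\ep I^2\lesssim(\ep+N)N^2+rN .
\]
\end{proposition}

\begin{proof}
Define the weight
\[
q(t,x)=\frac1\ep\int_x^\infty\gamma(t,x')^2\,dx' .
\]
The function $\gamma^2/\ep$ is a sum of squared moduli of derivatives of $\psi$ and $\psi-\ep v_1$ of order at most $s+1$. These derivatives are bounded in $H^2$, and their $t$-derivatives are bounded in $L^2$. Hence
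\begin{equation}\label{q}
\p_xq=-\gamma^2/\ep,\qquad |q|+|\p_xq|+|\p_x^2q|\lesssim1,\qquad|\p_\tau q|\lesssim\ep .
\end{equation}
We also note that
\begin{equation}\label{Ut}
\|\p_\tau U\|_{L^\infty}+\ep\|\p_x^2a\|_{L^\infty}\lesssim\ep+N .
\end{equation}
Indeed, $\ep\|W\|_{H^3}\lesssim N$, and
\begin{equation}\label{Astar}
A_*X=(X_u-X_\rho,\ \beta X_\rho-X_u,\ -X_v-X_b,\ -X_v-X_b).
\end{equation}
Since $\tv+\tb=\delta\ep v_1$, we get $A_*\p_x\tU=O(\ep)$. Now \eqref{Ut} follows from \eqref{sys} and \eqref{dec}.

Fix $j\le s$, take $V$, $Z$ and $G$ from Lemma \ref{LV}, and set
\[
\mathcal M_j=\frac12\int q\ip{SZ,V}=\frac12\int q\ip{SAV,V}+\frac\ep2\int qa\ip{i\p_xV_b,V_b}.
\]
Then $|\mathcal M_j|\lesssim N^2$. In the rest of the proof, $\mathcal R$ denotes any quantity with $|\mathcal R|\lesssim(\ep+N)N^2+rN$.

\emph{The identity.} When we differentiate $\mathcal M_j$, the terms containing $\p_\tau(qSA)$ and $\p_\tau(qa)$ are $\mathcal R$, by \eqref{q} and \eqref{Ut}. In the term containing $\p_x\p_\tau V_b$ we integrate by parts and use $\ip{iz,w}=-\ip{z,iw}$. This gives
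\[
\frac{d\mathcal M_j}{d\tau}=\int q\ip{SZ,\p_\tau V}+\frac\ep2\int\p_x(qa)\ip{iV_b,\p_\tau V_b}+\mathcal R .
\]
Now insert $\p_\tau V=G-\p_xZ$. After an integration by parts, the terms with $\p_xZ$ become
\[
\frac12\int\ip{\p_x(qS)Z,Z}+\frac12\int\p_x(qa)\ip{i\ep\p_xV_b,Z_b}+\frac\ep2\int\p_x^2(qa)\ip{iV_b,Z_b}.
\]
The last integral is $\mathcal R$ by \eqref{q} and \eqref{Ut}. So are the parts of the first two integrals in which $\p_x$ falls on $S$ or on $a$, by \eqref{dec}.

For the terms with $G$, Lemma \ref{LV} gives
\[
|G|\lesssim\gamma\Big(\ep|\p_xV_\rho|+\sum_{l\le s}|\p_x^lW|\Big)+|\cO| .
\]
Hence $\int q\ip{SZ,G}=O(\|\gamma Z\|N)+\mathcal R$ and $\ep\int\p_x(qa)\ip{iV_b,G_b}=\mathcal R$. We arrive at
\begin{equation}\label{Mid}
\frac{d\mathcal M_j}{d\tau}+\frac1{2\ep}\int\gamma^2\Phi=O(\|\gamma Z\|N)+\mathcal R,
\end{equation}
where $\Phi=\ip{SZ,Z}+\ip{i\ep a\p_xV_b,Z_b}$.

\emph{Positivity.} We have $A=A_*+O(\delta)$ and $S=S_*+O(\delta)$ pointwise. So \eqref{Astar} gives
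\begin{equation}\label{Zc}
\begin{aligned}
i\ep a\p_xV_b&=Z_b-Z_v+O(\delta|V|),\\
(V_u-V_\rho,\ \beta V_\rho-V_u)&=(Z_\rho,Z_u)+O(\delta|V|).
\end{aligned}
\end{equation}
By the first relation,
\[
\Phi=\beta Z_\rho^2+Z_u^2+|Z_v|^2+2|Z_b|^2-\ip{Z_v,Z_b}+O(\delta|Z|^2+\delta|V||Z|).
\]
The quadratic form on the right is positive definite. Hence $\Phi\ge4c_1|Z|^2-C\ep|V|^2$ for some $c_1>0$ and all small $\ep$. Recall that $\gamma^2\lesssim\ep$. By Young's inequality,
\[
C\|\gamma Z\|N\le\frac{c_1}\ep\|\gamma Z\|^2+C'\ep N^2 .
\]
Therefore \eqref{Mid} implies
\begin{equation}\label{Mj}
\frac{d\mathcal M_j}{d\tau}+\frac{c_1}\ep\|\gamma Z\|^2\lesssim(\ep+N)N^2+rN .
\end{equation}

\emph{Conclusion.} Since $\beta\ne1$, the second relation in \eqref{Zc} can be solved for $(V_\rho,V_u)$. Thus $|V_\rho|+|V_u|+\ep|\p_xV_b|\lesssim|Z|+\delta|V|$, and so
\[
\|\gamma V_\rho\|^2+\|\gamma V_u\|^2+\ep^2\|\gamma\p_xV_b\|^2\lesssim\|\gamma Z\|^2+\ep^2N^2 .
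\]
Summing \eqref{Mj} over $j$ proves the proposition, with $\mathcal M=\sum_{j\le s}\mathcal M_j$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gwp}, the constants in Section 3 are uniform in time and depend only on $p$, $s$ and $\|\psi_0\|_{H^{s+4}}$. Fix $\mu>0$, depending on the same quantities, so small that $\mathcal E=E+\mu\mathcal M\simeq N^2$. Young's inequality gives
\[
CIN\le\frac{\mu c_0}\ep I^2+C'\ep N^2 .
\]
So \eqref{E} and Proposition \ref{P3} yield $d\mathcal E/d\tau\lesssim(\ep+N)N^2+rN$. We return to the time $t=\ep\tau$ and use \eqref{resb}. For smooth solutions with $N\le\delta$ we obtain
\begin{equation}\label{gron}
\frac{d\mathcal E}{dt}\le C\Big(1+\frac N\ep\Big)\mathcal E+C\ep^3 .
\end{equation}

Choose $\ep_0$ so small that Section 3 applies and $2M\ep\le\delta$ for $\ep<\ep_0$. Suppose first that the datum is smooth, and that \eqref{hyp} holds with $\frac32M\ep$ on its right side. Let $U$ be the solution given by Lemma \ref{loc}. As long as $N\le2M\ep$, \eqref{gron} gives
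\[
\mathcal E(t)+\ep^3\le e^{CMt}\big(\mathcal E(0)+\ep^3\big).
\]
This is \eqref{est}, for a suitable $C_0\ge1$ independent of $M$. For $t\le T$, \eqref{est} implies $N\le\frac32M\ep$. By continuity, $N$ never reaches $2M\ep$ on $[0,T]$. In particular $\|U-U_*\|_{H^3}$ stays bounded and $\frac12\le\rho\le\frac32$. By Lemma \ref{loc}(i), the solution exists on all of $[0,T]$.

For a general datum satisfying \eqref{hyp}, approximate it in $H^{s+1}$ by smooth data. The corresponding solutions exist on $[0,T]$, and their differences from $U_*$ are bounded in $L^\infty(0,T;H^{s+1})$. By Lemma \ref{loc}(ii) these differences converge in $C([0,T];H^1)$, and by interpolation in $C([0,T];H^s)$. The limit solves \eqref{sys}, and it satisfies \eqref{est} by weak lower semicontinuity. Uniqueness follows from Lemma \ref{loc}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{ans}, $\tn{\tU(0)-U_0^\ep}\le C\ep^{3/2}$. In case (i), take $M=1$ and $T=|\log\ep|/(4C_0)$. The left side of \eqref{hyp} is then $O(\ep^{5/4})$, so \eqref{hyp} holds for small $\ep$. In case (ii) we have $\tn{W_0}+\ep^{3/2}\le(D+1)\ep$ for small $\ep$. So \eqref{hyp} holds with $M=2C_0(D+1)$ and $T=T_0=(\log2)/(C_0M)$. In both cases the stated bounds follow from \eqref{est} and \eqref{ans}.
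\end{proof}

\section{Proof of Theorem \ref{fail}}

\emph{Step 1: an exact solution.} Let $a_0=(1+\ep n)^{-1}$, and let $\varpi$ be the positive root of $\varpi^2+\ep a_0k^2\varpi=a_0k^2$. Put $\omega=\varpi-k+\ep nk$ and $\varphi=kx-\omega\tau$. Direct substitution shows that the circularly polarized wave
\[
U^c=\big(1+\ep n,\ \ep n,\ -(a_0k/\varpi)\delta e^{i\varphi},\ \delta e^{i\varphi}\big)
\]
solves \eqref{sys}. Expanding in $\ep$ gives $a_0k/\varpi=1+O(\ep)$ and $\omega=\ep\Omega+O(\ep^2)$. Hence
\begin{equation}\label{Uc}
\tn{U^c(0)-U_0^\ep}\lesssim\ep^{3/2},\qquad\|\delta^{-1}b^c(t)-\psi(t)\|\lesssim\ep t .
\end{equation}

Write $U=U^c+\mathcal TX$, where $\mathcal TX=(X_\rho,X_u,e^{i\varphi}X_v,e^{i\varphi}X_b)$. The system \eqref{sys} is invariant under a common rotation of $v$ and $b$. It therefore becomes
\begin{equation}\label{X}
\p_\tau X=\mathcal LX+\mathcal N(X,\p_xX,\p_x^2X).
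\end{equation}
Here $\mathcal L$ has constant coefficients. The function $\mathcal N$ does not depend on $(\tau,x)$, vanishes to second order at $0$, and is smooth near $0$ uniformly in $\ep$.

\emph{Step 2: the linearized system.} Put $\zeta_\pm=X_u\pm cX_\rho$, $z=X_v+X_b$ and $y=X_b-X_v$. Up to terms with coefficients of size $O(\ep)$, the equation $\p_\tau X=\mathcal LX$ reads
\begin{align*}
\p_\tau\zeta_\pm&=(1\mp c)\p_x\zeta_\pm-\tfrac\delta4\p_x(z+z^*+y+y^*),\\
\p_\tau z&=2(\p_x+ik)z-\delta(\p_xX_u+ikX_\rho),\\
\p_\tau y&=-\delta(\p_xX_u+2ikX_u-ikX_\rho).
\end{align*}
Fix $m\in\mathbb Z$. On the $m$-th Fourier coefficients of $(\zeta_+,\zeta_-,z,z^*,y,y^*)$, the operator $\mathcal L$ acts as a matrix $\mathcal L(m)=\mathcal L_0+\delta\mathcal L_1+O(\delta^2)$, with
\[
\mathcal L_0=i\operatorname{diag}\big((1-c)m,\ (1+c)m,\ 2(m+k),\ 2(m-k),\ 0,\ 0\big).
\]
The matrix $\mathcal L_1$ only couples the first two coordinates with the last four.

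Let $P$ be obtained from $\mathcal L_1$ by keeping the entries that join equal eigenvalues of $\mathcal L_0$. Then $P$ commutes with $\mathcal L_0$, and there is a matrix $\Gamma$ with $[\mathcal L_0,\Gamma]=P-\mathcal L_1$. Consequently
\begin{equation}\label{nf}
(1+\delta\Gamma)^{-1}\mathcal L(m)(1+\delta\Gamma)=\mathcal L_0+\delta P+O(\delta^2).
\end{equation}

If $m=0$, the first two rows of $\mathcal L_1$ vanish, so $P^2=0$. If $m>0$, then $P=0$ unless $(1\mp c)m=2(m-k)$, that is, $m=2k/(1\pm c)$. In that case $P$ consists of a single block acting on $(\zeta_\pm,z^*)$, namely
\[
\begin{pmatrix}0&-im/4\\-i(m\mp k/c)/2&0\end{pmatrix}.
\]
The square of this block is $-m(m\mp k/c)/8$ times the identity. For the lower sign its eigenvalues are imaginary. For the upper sign we have $m=m_0$, and the eigenvalues are $\pm\sigma$ with
\[
\sigma=\frac k{2(1+c)}\sqrt{\frac{1-c}c}>0 .
\]
The case $m<0$ follows by conjugation.

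We draw two conclusions from \eqref{nf}. First, for each fixed $m$ and small $\ep$,
\begin{equation}\label{semi}
|e^{\tau\mathcal L(m)}|\le C_me^{\frac32\sigma\delta\tau},\qquad\tau\ge0 .
\end{equation}
Second, for $m=m_0$ the matrix $\mathcal L_0+\delta P$ is diagonal in a basis independent of $\delta$, and its eigenvalue $i(1-c)m_0+\sigma\delta$ is at distance $\gtrsim\delta$ from the others. So $\mathcal L(m_0)$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda=\sigma\delta+O(\delta^2)$. Its eigenvector is $O(\delta)$-close to a fixed vector with nonzero $z^*$ component and zero $y^*$ component. Since $X_b=(z+y)/2$, we obtain a solution $X^{(1)}$ of $\p_\tau X=\mathcal LX$, with Fourier modes $\pm m_0$, such that
\begin{equation}\label{X1}
\|X^{(1)}\|\le Ce^{\tau\operatorname{Re}\lambda},\qquad\|X_b^{(1)}\|\ge c_2e^{\tau\operatorname{Re}\lambda},
\end{equation}
where $c_2>0$ is independent of $\ep$.

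\emph{Step 3: a growing approximate solution.} Let $\eta=\ep^2$ and $h(\tau)=\delta^{-1}\eta e^{\tau\operatorname{Re}\lambda}$. For an integer $J\geq1$ to be chosen, we seek an approximate solution $\sum_{l=1}^J\eta^lX^{(l)}$ of \eqref{X}. Expanding $\mathcal N$ in powers of $\eta$ leads to
\[
\p_\tau X^{(l)}=\mathcal LX^{(l)}+F^{(l)},\qquad X^{(l)}(0)=0,\qquad 2\le l\le J .
\]
Here $F^{(l)}$ is a sum of products of at least two factors $X^{(l_i)}$, or their derivatives, with $\sum l_i=l$. So $X^{(l)}$ is a trigonometric polynomial of degree at most $lm_0$.

We claim that $\|X^{(l)}\|\le C_l\delta^{1-l}e^{l\tau\operatorname{Re}\lambda}$. For $l=1$ this is \eqref{X1}. If it holds below $l$, then $\|F^{(l)}\|\le C_l\delta^{2-l}e^{l\tau\operatorname{Re}\lambda}$. For $l\ge2$ and small $\ep$ we have $l\operatorname{Re}\lambda-\frac32\sigma\delta\ge\frac14\sigma\delta$. So Duhamel's formula and \eqref{semi} prove the claim. Thus $\eta^lX^{(l)}=O(\delta h^l)$ in every Sobolev norm.

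Put
\[
\tU=U^c+\mathcal T\sum_{l=1}^J\eta^lX^{(l)} .
\]
There is $\theta_0=\theta_0(J)\in(0,1)$ such that the following two facts hold while $h\le\theta_0$. First, $\tU$ satisfies \eqref{Ub} with $\alpha=\delta$ and with a constant $K$ independent of $J$. Second, $r\le C_J\delta^2h^{J+1}$. The second fact follows from Taylor's formula, since every term of the residual has at least two factors and total order at least $J+1$ in $\eta$.

\emph{Step 4: conclusion.} Let $U$ be the smooth solution with $U(0)=\tU(0)$. Then $U(0)-U^c(0)=O(\ep^2)$ in every Sobolev norm, so $\tn{U(0)-U_0^\ep}\lesssim\ep^{3/2}$ by \eqref{Uc}. We apply \eqref{E} with $\alpha=\delta$ and $I\lesssim\delta N$. While $N\le\delta$ and $h\le\theta_0$, we get
\[
\frac d{d\tau}\sqrt E\le C_*\delta\sqrt E+C_J\delta^2h^{J+1},\qquad E(0)=0,
\]
with $C_*$ independent of $J$. Fix $J$ so that $(J+1)\sigma\ge2(C_*+1)$. Then $(J+1)\operatorname{Re}\lambda\ge(C_*+1)\delta$ for small $\ep$, and integration gives $N\le C_J\delta h^{J+1}$.

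After decreasing $\theta_0$, this bound implies $N\le\delta/2$. By continuity and Lemma \ref{loc}, the solution therefore exists until the time $\tau_\ep$ at which $h=\theta_0$. This time satisfies $\tau_\ep\le C\delta^{-1}|\log\ep|$, so that $t_\ep=\ep\tau_\ep\le C\ep^{1/2}|\log\ep|$. At this time, by \eqref{X1},
\[
\|b-b^c\|\ge c_2\delta\theta_0-C_J\delta\theta_0^2\ge\tfrac12c_2\delta\theta_0,
\]
provided that $\theta_0$ was chosen small enough. Together with \eqref{Uc}, this proves Theorem \ref{fail} with $\theta=c_2\theta_0/4$. \qed

\end{document}
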